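\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}[thm]{Note}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\GL{{\rm GL}}
\def\sgn{{\rm sgn}}
\def\C{{\cal C}}
\def\T{{\cal T}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\bI{\overline{I}}

\begin{document}

\begin{center}
{\bf Classification of the Steinberg lattices of the general linear group\\
and of the submodules of their modular reductions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper classifies the lattices that afford the Steinberg character of $G=\GL_n(q)$, and finds every submodule of the reduction of each of them modulo a prime $\ell$. We take $n\geq 2$, and $q$ is a power of a prime $p\neq\ell$.

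Let $B=UH$ be the upper triangular group, with $U$ unitriangular and $H$ diagonal. Fix a discrete valuation ring $R$ of characteristic 0 that contains a primitive $p$-th root of unity and whose residue field $K=R/\pi R$ has characteristic $\ell$. In this introduction $\pi=\ell$. Steinberg \cite{St} showed that the element
$$
\ep=\sum_{w\in S_n}\sgn(w)\,wB
$$
of the permutation module $R[G/B]$ generates an $RG$-lattice $I$ with basis $\{u\ep\,|\,u\in U\}$, which is absolutely irreducible over the field of fractions of $R$. Let $f$ be the bilinear form for which the cosets of $B$ are orthonormal. Gow \cite{Gow} introduced the sublattices
$$
I(k)=\{x\in I\,|\,f(x,I)\subseteq \ell^kR\},\qquad k\geq 0,
$$
whose images in $\bI=I/\pi I$ form a filtration
\begin{equation}\label{gow}
\bI=\overline{I(0)}\supseteq\overline{I(1)}\supseteq\overline{I(2)}\supseteq\cdots.
\end{equation}
He conjectured that its non-zero factors $M(k)=\overline{I(k)}/\overline{I(k+1)}$ are irreducible.

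To describe what is known, write $[j]=(q^j-1)/(q-1)$, let $\nu_\ell$ be the $\ell$-adic valuation, and put
$$
e=\min\{j\geq 2\,|\,\ell\text{ divides }[j]\},\qquad d=\nu_\ell([e]),\qquad N=\lfloor n/e\rfloor .
$$
Ackermann \cite{Ack} proved that $\bI$ is uniserial when $N<\ell$. Szechtman \cite{Sz1} proved that $\bI$ is multiplicity free, that every $M(k)$ is completely reducible, and that the second non-zero factor from the bottom is irreducible when $\ell\mid q+1$. In \cite{Sz2} he decomposed the $M(k)$ and found that Gow's conjecture fails in general. Geck \cite{Geck} gave a formula for the composition length of $\bI$, and treated classical groups at linear primes as well.

These results concern the composition factors and leave open, in general, how the factors fit together. It is asked in \cite{Sz1} whether the distinct terms of (\ref{gow}) form the socle series of $\bI$. In \cite{Sz2} this is confirmed for $d=1$ and for $N\leq\ell$, and the socle and radical series for $d>1$ are left open. That paper also asks whether some Steinberg lattice has a completely reducible reduction when $\ell\mid[G:B]$.

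We answer these questions by means of a classification. Let $\C$ be the finite set of sequences $c=(c_0,c_1,\dots)$ of non-negative integers such that
\begin{equation}\label{poset}
c_0\leq N,\qquad \ell c_{i+1}\leq c_i\quad(i\geq 0),
\end{equation}
ordered coordinatewise. Theorem \ref{main} identifies the Steinberg lattices over $R$ with the functions $t:\C\to\Z$ that grow by an amount between $0$ and $d$ when $c_0$ is raised by one, and by $0$ or $1$ when any other coordinate is raised by one. The submodules of the reduction are read off from the places where these bounds are attained. Those of $\bI$ correspond to the order ideals of $\C$.

It follows that the socle and radical series of $\bI$ always coincide and have length
$$
1+\sum_{i\geq 0}\lfloor n/(e\ell^i)\rfloor .
$$
They agree with (\ref{gow}) {\em only} when $d=1$ or $N\leq\ell$. If $\ell\mid[G:B]$, a Steinberg lattice with completely reducible reduction exists precisely when $d\geq 2$ and $n<e\ell$. Putting all primes together, we classify the Steinberg lattices over $\Z$ and obtain a diagonal form over $\Z$ for the Gram matrix of $f$.

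Everything rests on Theorem \ref{pairing}, which holds for every finite reductive group with connected centre. Given two of the standard eigenvectors of $U$ in $I$, it says exactly which multiples of one lie in the $RG$-module generated by the other. From it we derive a necessary and sufficient condition for these eigenvectors to detect all Steinberg lattices. The condition holds, for instance, for symplectic, odd orthogonal and unitary groups at linear primes, and our description by $\C$ carries over to them. It fails for some other groups, whose lattices we do not classify.

Two ideas are borrowed. Describing invariant lattices by a matrix of exponents is Plesken's method of graduated orders \cite{Pl}. The elements of $\C$ are a variant of the carry patterns that govern the submodules of symmetric powers over a field, in the work of Doty \cite{Doty} and its quantum analogue by Thams \cite{Th}. For the single module $\bI$, the submodule structure could presumably be transported from there through the $q$-Schur algebra \cite{BDK}. Our proofs do not use this theory and take place in $R[G/B]$.

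\section{Roots and characters of $U$}\label{roots}

We set up the notation in greater generality. In this section and in sections \ref{formulas}, \ref{one}, \ref{other} and \ref{proofs}, $G$ is the group of fixed points of a Frobenius endomorphism $F$ of a connected reductive group in characteristic $p$ {\em with connected centre}. The facts recalled below can be found in \cite[Chapter 2 and \S 8.1]{Ca}.

An $F$-stable Borel subgroup and an $F$-stable maximal torus in it give $B=UH$, as well as a root system $\Phi=\Phi^+\cup\Phi^-$ with fundamental system $\Pi$. All subsets of $\Pi$ are understood to be $F$-stable. The $F$-fixed elements of the Weyl group form a Coxeter group $W$, with sign character $\sgn$. We choose a representative $\dot w\in G$ for each $w\in W$.

A subset $J$ of $\Pi$ determines a parabolic subgroup $P_J=V_J\rtimes L_J$, with unipotent radical $V_J$ and Levi subgroup $L_J$. We have $U=V_J\rtimes U_J$, where $U_J=U\cap L_J$. The longest element $w_J$ of the Weyl group $W_J$ of $L_J$ is of order at most 2 and sends $J$ to $-J$. If $w$ has minimal length in $W_{J_2}wW_{J_1}$, then
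\begin{equation}\label{radical}
V_A=V_{J_2}\,(L_{J_2}\cap\dot wV_{J_1}\dot w^{-1}),\qquad\text{where }A=J_2\cap w(J_1).
\end{equation}

For $A,J\subseteq\Pi$ we write $A\preceq J$ if $w(A)\subseteq J$ for some $w\in W$. Let $v$ be the valuation of $R$ with $v(\pi)=1$, and put
$$
h(J)=v([P_J:B]).
$$
Subsets of $\Pi$ that are conjugate under $W$ have the same value of $h$, so $A\preceq J$ implies $h(A)\leq h(J)$.

Let $U^*$ be the group of fixed points in the product of the root subgroups belonging to $\Phi^+\setminus\Pi$. Then $U/U^*$ is the direct product of the images of the groups $U_O$, where $O$ runs through the $F$-orbits on $\Pi$. Each of these images is a non-trivial elementary abelian $p$-group. A {\em Whittaker character} is a homomorphism $\la:U\to R^*$ that is trivial on $U^*$. We let $J(\la)$ be the union of the orbits $O$ such that $\la$ is non-trivial on $U_O$. Every subset of $\Pi$ arises in this way, and $\la$ is trivial on $V_{J(\la)}$.

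Because the centre is connected, $H$ is transitive on the Whittaker characters with $J(\la)=\Pi$, by \cite[Proposition 8.1.2]{Ca}. Since $H$ preserves each factor of $U/U^*$, it is also transitive on those with any prescribed $J(\la)$.

Define $\ep=\sum_{w\in W}\sgn(w)\dot wB$, and define $I$, $\bI$ and $f$ as before. Steinberg's theorem \cite{St}, stated in this generality in \cite[Theorem 2.1]{Geck}, says that the $u\ep$, $u\in U$, form a basis of the module generated by $\ep$ over any commutative ring. Over a field in which $[G:B]\neq0$ this module is absolutely irreducible. We set
$$
\eta_J=\frac1{|V_J|}\sum_{u\in V_J}u,\qquad
\theta_\la=\frac1{|U|}\sum_{u\in U}\la(u)u,\qquad
E_\la=\sum_{u\in U}\la(u)u\ep .
$$
The first two are idempotents of $RG$, and $\theta_\la$ projects onto the vectors on which $U$ acts by $\la^{-1}$. Thus $\theta_\la I=RE_\la$. The $G$-invariance of $f$ gives
$$
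f(\eta_Jx,y)=f(x,\eta_Jy),\qquad f(\theta_\la x,y)=f(x,\theta_{\la^{-1}}y).
$$
As $H$ fixes $\ep$, it permutes transitively the $E_\la$ with $J(\la)=J$. Hence
$$
I_J=RG\,E_\la
$$
depends only on $J=J(\la)$.

\section{A dimension formula}

Let $G=\GL_n(q)$. We identify $\Pi$ with $\{1,\dots,n-1\}$, so that $j$ belongs to the matrix position $(j,j+1)$. Fix a non-trivial homomorphism $\psi:F_q^+\to R^*$ and put $\la_J(u)=\psi(\sum_{j\in J}u_{j,j+1})$.

A theorem of Gelfand and Graev, in the modular form given in \cite[Theorem 3.1]{Sz1}, provides an eigenvector of $U$ in every non-zero $KG$-module. We repeat the well-known argument while keeping track of dimensions.

\begin{thm}\label{dim}
Every finite dimensional $KG$-module $D$ satisfies
$$
\dim D=\sum_{J\subseteq\Pi}\dim(\theta_{\la_J}D)\prod_{j\in J}(q^j-1).
$$
\end{thm}

\begin{proof}
Let $Q_n\supseteq U$ be the group of invertible matrices with last row $(0,\dots,0,1)$. We prove the formula for $KQ_n$-modules by induction, the case $n=1$ being trivial.

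Write $Q_n=T\rtimes\GL_{n-1}(q)$, where $T\cong F_q^{n-1}$ occupies the last column. The module $D$ is the direct sum of its eigenspaces for $T$. Let $D'$ be the fixed space, and let $D''$ be the eigenspace of the character $u\mapsto\psi(u_{n-1,n})^{-1}$. The group $\GL_{n-1}(q)$ is transitive on the non-trivial characters of $T$, and the stabilizer of this one is $Q_{n-1}$. Therefore $D'$ and $D''$ are $KQ_{n-1}$-modules and
$$
\dim D=\dim D'+(q^{n-1}-1)\dim D''.
$$
For $J\subseteq\{1,\dots,n-2\}$, the $\la_J^{-1}$-eigenspaces of $U\cap\GL_{n-1}(q)$ in $D'$ and $D''$ are $\theta_{\la_J}D$ and $\theta_{\la_{J\cup\{n-1\}}}D$, respectively. The inductive hypothesis completes the proof.
\end{proof}

\section{The pairing between the modules $I_J$}\label{formulas}

We need two lemmas, whose proofs are deferred to section \ref{proofs}. For Chevalley groups, part (c) of the first is due to Gow \cite{Gow}. For $\GL_n(q)$, the second is due to Szechtman \cite{Sz2}.

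\begin{lem}\label{form}
Let $J\subseteq\Pi$.

(a) The $RL_J$-module $\eta_JI$ is isomorphic to the Steinberg lattice of $L_J$.

(b) $f(\eta_JI,I)\subseteq[G:P_J]R$.

(c) If $J(\la)=J$, then $f(E_\la,E_{\la^{-1}})=|U|\,[G:P_J]$.
\end{lem}

\begin{lem}\label{down}
If $A\preceq J$, then $I_A\subseteq I_J$.
\end{lem}

For $J_1,J_2\subseteq\Pi$ we define the non-negative integer
\begin{equation}\label{defm}
m(J_1,J_2)=\min\{h(J_2)-h(A)\,|\,A\preceq J_1\text{ and }A\preceq J_2\}.
\end{equation}

\begin{thm}\label{pairing}
The ideal of $R$ generated by $f(I_{J_1},I_{J_2})$ is generated by the indices $[G:P_A]$ with $A\preceq J_1$ and $A\preceq J_2$. If $J(\mu)=J_2$, then
\begin{equation}\label{exponent}
\theta_\mu I_{J_1}=\pi^{m(J_1,J_2)}RE_\mu .
\end{equation}
\end{thm}

\begin{proof}
If $A\preceq J_1$ and $A\preceq J_2$, then $I_A\subseteq I_{J_1}\cap I_{J_2}$ by Lemma \ref{down}. Since $|U|$ is a unit, Lemma \ref{form}(c) places $[G:P_A]$ in the ideal.

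For the opposite inclusion it suffices to consider $f(gE_\la,E_\mu)$, where $g\in G$, $J(\la)=J_1$ and $J(\mu)=J_2$. Write $g=g_2\dot wg_1$ with $g_i\in P_{J_i}$ and $w$ of minimal length in $W_{J_2}wW_{J_1}$. The vector $x=\dot wg_1E_\la$ is fixed by $\dot wV_{J_1}\dot w^{-1}$, and $y=g_2^{-1}E_\mu$ is fixed by $V_{J_2}$. Hence
$$
f(gE_\la,E_\mu)=f(x,y)=f(\eta_{J_2}x,y).
$$
The group $L_{J_2}\cap\dot wV_{J_1}\dot w^{-1}$ fixes $x$ and commutes with $\eta_{J_2}$. By (\ref{radical}), $\eta_{J_2}x$ is therefore fixed by $V_A$, where $A=J_2\cap w(J_1)$. Lemma \ref{form}(b) gives $f(\eta_{J_2}x,y)\in[G:P_A]R$. As $A\preceq J_1$ and $A\preceq J_2$, the first assertion follows.

If $z\in I_{J_1}$ and $\theta_\mu z=aE_\mu$, then
$$
f(z,E_{\mu^{-1}})=f(\theta_\mu z,E_{\mu^{-1}})=a\,|U|\,[G:P_{J_2}].
$$
Since $E_{\mu^{-1}}$ generates $I_{J_2}$ and $f$ is invariant, the left side runs through the whole ideal just computed as $z$ varies. Dividing by $[G:P_{J_2}]$ gives (\ref{exponent}).
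\end{proof}

\section{Steinberg lattices I}\label{one}

From now on, {\em a Steinberg lattice} is a non-zero finitely generated $RG$-submodule $X$ of $I\otimes_RR[1/\pi]$. By absolute irreducibility $X$ has full rank, and two Steinberg lattices are isomorphic exactly when one is a scalar multiple of the other. The {\em type} of $X$ is the integer valued function $t$ on the subsets of $\Pi$ defined by
$$
\theta_\la X=\pi^{t(J(\la))}RE_\la .
$$
It is well defined by the transitivity of $H$. For example, $I$ has type $0$, and $I_J$ has type $m(J,\cdot)$.

Call an integer valued function $t$ {\em admissible} if
\begin{equation}\label{adm1}
0\leq t(J)-t(A)\leq h(J)-h(A)\qquad\text{whenever }A\preceq J.
\end{equation}
This is equivalent to
\begin{equation}\label{adm2}
t(J_2)\leq t(J_1)+m(J_1,J_2)\qquad\text{for all }J_1,J_2.
\end{equation}
Indeed, if (\ref{adm1}) holds and $A$ attains the minimum in (\ref{defm}), then $t(J_2)\leq t(A)+m(J_1,J_2)$ and $t(A)\leq t(J_1)$. Conversely, $A\preceq J$ implies $m(J,A)=0$ and $m(A,J)=h(J)-h(A)$.

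Since $\theta_\la\bI$ is one dimensional, exactly one factor of a composition series of $\bI$ is not annihilated by $\theta_\la$. We call it $D_J$, where $J=J(\la)$. Let $X'\subseteq X$ be Steinberg lattices of types $t'$ and $t$. By the Brauer--Nesbitt theorem, all composition factors of $X/X'$ occur in $\bI$. Computing the length of $\theta_\la(X/X')$ therefore gives the multiplicity
\begin{equation}\label{mult}
[X/X':D_J]=t'(J)-t(J).
\end{equation}
We shall consider the condition

\medskip
\noindent(W)\quad every composition factor of $\bI$ is one of the $D_J$.
\medskip

\noindent It forces $\bI$ to be multiplicity free, and it holds for $\GL_n(q)$ by Theorem \ref{dim}.

\begin{thm}\label{general}
(a) The types of the Steinberg lattices are exactly the admissible functions. The smallest lattice of admissible type $t$ is
$$
X(t)=\sum_{J\subseteq\Pi}\pi^{t(J)}I_J .
$$

(b) The $X(t)$ exhaust the Steinberg lattices if and only if (W) holds.

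(c) $D_{J_1}\cong D_{J_2}$ if and only if $m(J_1,J_2)=m(J_2,J_1)=0$.
\end{thm}

\begin{proof}
(a) Define $X(t)$ by the same formula for an arbitrary function $t$. By (\ref{exponent}), its type is
$$
t^*(J_2)=\min_{J_1}\big(t(J_1)+m(J_1,J_2)\big).
$$
Thus $t^*\leq t$, with equality exactly when (\ref{adm2}) holds. In particular every admissible function is a type. A lattice of type $t$ contains $X(t)$, so $t\leq t^*$ and $t$ is admissible.

(b) If $X$ has type $t$, then every $\theta_\la$ annihilates $X/X(t)$. Under (W) this quotient must be zero. If a composition factor $D$ violates (W), choose lattices $\pi I\subseteq X'\subset X\subseteq I$ with $X/X'\cong D$. By (\ref{mult}) they have the same type, so $X$ is not the smallest lattice of its type.

(c) If both integers vanish, then all types take equal values at $J_1$ and $J_2$, by (\ref{adm2}). Now apply (\ref{mult}) with $X/X'\cong D_{J_1}$. Conversely, if $D_{J_1}\cong D_{J_2}$, then (\ref{mult}) for $I_{J_1}\subseteq I$ yields $m(J_1,J_2)=m(J_1,J_1)=0$. By symmetry $m(J_2,J_1)=0$.
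\end{proof}

Observe that, for admissible $t$ and $t'$, we have $X(t')\subseteq X(t)$ if and only if $t'\geq t$.

\section{Steinberg lattices II}\label{two}

Here $G=\GL_n(q)$. We identify $J\subseteq\Pi$ with the composition $(a_1,\dots,a_r)$ of $n$ formed by the block sizes of $P_J$. Then $A\preceq J$ means that the parts of $A$ can be sorted into groups whose sums are the parts of $J$. Define $c(J)=(c_0(J),c_1(J),\dots)$ by
$$
c_i(J)=\sum_{j=1}^r\lfloor a_j/(e\ell^i)\rfloor .
$$
It is immediate that $c(J)$ lies in the set $\C$ of (\ref{poset}), and that $A\preceq J$ implies $c(A)\leq c(J)$. The coordinatewise minimum $c\wedge c'$ of two elements of $\C$ is again in $\C$.

An {\em $i$-edge} is a pair $c<c'$ in $\C$ such that $c'$ is obtained from $c$ by adding 1 to $c_i$. We allow $R$ to be ramified, and put
$$
d_0=d\,v(\ell),\qquad d_i=v(\ell)\quad(i\geq1),\qquad
|c|=\sum_ic_i,\qquad h(c)=\sum_id_ic_i .
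$$

\begin{lem}\label{comb}
(a) $h(J)=h(c(J))$ for all $J\subseteq\Pi$.

(b) For each $c\in\C$ there is $A_c\subseteq\Pi$ such that $c(A_c)=c$, and $A_c\preceq J$ whenever $c\leq c(J)$.

(c) If $c<c'$ in $\C$, then an increasing chain of edges leads from $c$ to $c'$.
\end{lem}

Part (a) and the compositions $A_c$ appear, in other coordinates, in \cite{Sz2}.

\begin{proof}
(a) The index $[P_J:B]$ is the product of $[1][2]\cdots[a]$ over the parts $a$ of $J$. The prime $\ell$ divides $[j]$ only when $e\mid j$. Moreover $q^e\equiv1$ modulo $\ell$, and modulo 4 if $\ell=2$. Hence
$$
\nu_\ell([es])=d+\nu_\ell\Big(\frac{q^{es}-1}{q^e-1}\Big)=d+\nu_\ell(s).
$$
The sum over $1\leq s\leq a/e$ is $d\lfloor a/e\rfloor+\sum_{i\geq1}\lfloor a/(e\ell^i)\rfloor$.

(b) Let $A_c$ have $c_i-\ell c_{i+1}$ parts equal to $e\ell^i$ for each $i\geq0$, and $n-ec_0$ parts equal to 1. Its parts of size at least $e\ell^i$ are multiples of $e\ell^i$ and add up to $e\ell^ic_i$. So $c(A_c)=c$.

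Suppose $c\leq c(J)$. Regard the parts of $J$ as boxes, and insert the parts of $A_c$ in decreasing order. Once the parts larger than $e\ell^i$ are in place, the content of each box is a multiple of $e\ell^i$, and the total content is $e\ell^{i+1}c_{i+1}$. There is then room for $c_i(J)-\ell c_{i+1}\geq c_i-\ell c_{i+1}$ parts of size $e\ell^i$, which suffices. At the end, the parts equal to 1 fill the remaining space.

(c) Let $i$ be the first index with $c_i<c_i'$, and add 1 to $c_i$. The result is at most $c'$. It lies in $\C$, because $c_0+1\leq c_0'\leq N$ if $i=0$, and $\ell(c_i+1)\leq\ell c_i'\leq c_{i-1}'=c_{i-1}$ if $i>0$. Now repeat.
\end{proof}

\begin{thm}\label{main}
(a) For all $J_1,J_2\subseteq\Pi$,
\begin{equation}\label{mgl}
m(J_1,J_2)=\sum_{i\geq0}d_i\max\{0,\,c_i(J_2)-c_i(J_1)\}.
\end{equation}

(b) The module $D_J$ depends only on $c=c(J)$, and may be written $D_c$. The $D_c$, $c\in\C$, are pairwise non-isomorphic. They are the composition factors of the reduction of any Steinberg lattice, each occurring once.

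(c) Taking types gives a bijection from the Steinberg lattices onto the functions $t:\C\to\Z$ such that
\begin{equation}\label{edge}
0\leq t(c')-t(c)\leq d_i\qquad\text{for every $i$ and every $i$-edge }c<c'.
\end{equation}
The isomorphism classes correspond to those $t$ with $t(0)=0$.

(d) Let $X$ have type $t$. On each $i$-edge $c<c'$ draw an arrow
$$
c'\to c\ \text{ if }\ t(c')-t(c)=0,\qquad\quad c\to c'\ \text{ if }\ t(c')-t(c)=d_i,
$$
and no arrow otherwise. Assigning to a submodule the labels of its composition factors is an isomorphism from the lattice of submodules of $X/\pi X$ onto the lattice of subsets of $\C$ that no arrow leaves.
\end{thm}

\begin{proof}
(a) Let $c=c(J_1)\wedge c(J_2)$. Every $A$ occurring in (\ref{defm}) has $c(A)\leq c$, and $A_c$ does occur, by Lemma \ref{comb}(b). By Lemma \ref{comb}(a), $m(J_1,J_2)=h(c(J_2))-h(c)$, which is (\ref{mgl}).

(b) The map $J\mapsto c(J)$ is onto $\C$. So this follows from (a), Theorem \ref{general}(c), condition (W) and the Brauer--Nesbitt theorem.

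(c) By Theorem \ref{general}, the lattices correspond to the solutions of (\ref{adm2}). By (a), these are the functions of $c(J)$ that satisfy
$$
t(c')\leq t(c)+h(c')-h(c\wedge c')\qquad\text{for all }c,c'\in\C.
$$
Applied to the two ends of an edge, in both orders, this gives (\ref{edge}). Conversely, (\ref{edge}) and Lemma \ref{comb}(c) give $t(c\wedge c')\leq t(c)$ and $t(c')-t(c\wedge c')\leq h(c')-h(c\wedge c')$, and the displayed inequality follows. Finally, multiplying a lattice by $\pi$ adds 1 to its type.

(d) The submodules correspond to the lattices between $\pi X$ and $X$, and hence to the solutions $t'$ of (\ref{edge}) with $t\leq t'\leq t+1$. Such a $t'$ equals $t$ on a subset $\T$ of $\C$ and $t+1$ elsewhere. By (\ref{mult}), $\T$ labels the composition factors of $X(t')/\pi X$.

For an arbitrary subset $\T$, the function $t'$ can violate (\ref{edge}) on an $i$-edge $c<c'$ in exactly two ways. Either $c'\in\T$, $c\notin\T$ and $t(c')=t(c)$, or else $c\in\T$, $c'\notin\T$ and $t(c')-t(c)=d_i$. These are the cases in which an arrow leaves $\T$. The resulting bijection preserves inclusions in both directions.
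\end{proof}

Theorem \ref{dim} supplies the dimensions of the composition factors:
\begin{equation}\label{dimD}
\dim D_c=\sum_{J:\ c(J)=c}\ \prod_{j\in J}(q^j-1).
\end{equation}

\begin{cor}\label{semisimple}
Suppose $\ell\mid[G:B]$, that is, $n\geq e$. If $v(\ell)=1$, there is a Steinberg lattice $X$ with $X/\pi X$ completely reducible if and only if $d\geq2$ and $n<e\ell$. If $v(\ell)\geq2$, there is always one.
\end{cor}

\begin{proof}
The multiplicity free module $X/\pi X$ is completely reducible exactly when each $D_c$ is a submodule, that is, when there are no arrows. An $i$-edge with $d_i=1$ always carries an arrow. If $d_i\geq2$ for every $i$ for which an $i$-edge exists, then $t(c)=|c|$ satisfies (\ref{edge}) and produces no arrows. It remains to note that $i$-edges exist if and only if $N\geq\ell^i$.
\end{proof}

\section{The socle series of $\bI$}\label{socle}

We keep $G=\GL_n(q)$ and take $\pi=\ell$. The largest element of $\C$ is $c^+=(\lfloor N/\ell^i\rfloor)_{i\geq0}$. Put
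$$
\omega=1+|c^+|=1+\sum_{i\geq0}\lfloor n/(e\ell^i)\rfloor,\qquad
\kappa=h(c^+)=\nu_\ell([G:B]).
$$
An {\em order ideal} of $\C$ is a subset containing, along with each of its elements, all smaller ones.

\begin{thm}\label{rigid}
The submodules of $\bI$ correspond to the order ideals of $\C$. For $0\leq s\leq\omega$ we have ${\rm soc}^s(\bI)={\rm rad}^{\omega-s}(\bI)$, and this submodule corresponds to $\{c\in\C : |c|<s\}$. In particular, $\bI$ has Loewy length $\omega$.
\end{thm}

\begin{proof}
The type of $I$ is 0, so each edge carries one arrow, pointing down. The first assertion follows from Theorem \ref{main}(d) and Lemma \ref{comb}(c).

Consequently, the next term of the socle series is obtained by adjoining to an ideal the minimal elements of its complement. Likewise, the radical of a submodule is obtained by deleting the maximal elements of its ideal. By Lemma \ref{comb}(c), every element of $\C$ lies on an increasing chain of edges from $0$ to $c^+$. Hence, for $0\leq s<\omega$, the elements with $|c|=s$ are both the minimal elements of $\{c:|c|\geq s\}$ and the maximal elements of $\{c:|c|\leq s\}$. Both series now follow by induction.
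\end{proof}

\begin{thm}\label{compare}
The distinct terms of (\ref{gow}) form the socle series of $\bI$ if and only if $d=1$ or $N\leq\ell$.
\end{thm}

\begin{proof}
Lemma \ref{form} gives $f(E_\la,I)=[G:P_{J(\la)}]R$. So $E_\la\in I(k)$ if and only if $h(J(\la))\leq\kappa-k$. Since $\theta_\la I(k)=I(k)\cap RE_\la$, this is also the condition for $\theta_\la\overline{I(k)}\neq0$. Thus $\overline{I(k)}$ corresponds to the ideal $\{c:h(c)\leq\kappa-k\}$. Distinct elements with the same value of $h$ are incomparable, so we recover the decomposition of \cite{Sz1,Sz2} in the form
\begin{equation}\label{layer}
M(k)\cong\bigoplus_{h(c)=\kappa-k}D_c .
\end{equation}

If $d=1$, then $h(c)=|c|$ and the two series agree. If $N\leq\ell$, then $\C$ is a chain on which $h$ is strictly increasing, and both series are the unique composition series of $\bI$. Suppose that $d>1$ and $N>\ell$. Then $(\ell,1,0,\dots)$ and $(\ell+1,0,0,\dots)$ lie in $\C$ and label factors of the same socle layer. The values of $h$ on them are $d\ell+1$ and $d\ell+d$, so they belong to different factors of (\ref{gow}).
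\end{proof}

\begin{note}
Let $G=\GL_6(3)$ and $\ell=2$, so that $e=d=2$ and $N=3$. Only $c_0$ and $c_1$ can be non-zero, and we find
$$
\begin{array}{c|cccccc}
(c_0,c_1)&(0,0)&(1,0)&(2,0)&(2,1)&(3,0)&(3,1)\\ \hline
|c|&0&1&2&3&3&4\\
h(c)&0&2&4&5&6&7
\end{array}
$$
Here (\ref{gow}) is a composition series of length 6, whereas the Loewy length is 5. So the question of \cite{Sz1} has a negative answer even in a case where Gow's conjecture is true.
\end{note}

\section{Steinberg lattices over $\Z$}

Still with $G=\GL_n(q)$, let $I_\Z=\Z G\ep$. For a partition $\alpha$ of $n$ put $[\alpha]!=[P_\alpha:B]$, an integer prime to $p$. In particular $p\nmid[G:B]$, so $I_\Z/pI_\Z$ is irreducible by Steinberg's theorem.

\begin{thm}\label{integral}
The isomorphism classes of $\Z G$-lattices affording the Steinberg character are in bijection with the functions $\phi$ from the partitions of $n$ to the positive integers such that $\phi(1,\dots,1)=1$ and
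$$
\frac{\phi(\beta)}{\phi(\alpha)}\ \text{ is an integer dividing }\ \frac{[\beta]!}{[\alpha]!}\qquad\text{whenever }\alpha\preceq\beta .
$$
\end{thm}

\begin{proof}
We may work with $G$-stable lattices of full rank in $\Q\otimes I_\Z$, up to rational scalars. Such a lattice is determined by its localizations at all primes. These can be prescribed freely, provided almost all agree with those of $I_\Z$.

At $p$, the irreducibility of $I_\Z/pI_\Z$ and Nakayama's lemma leave only the lattices $p^a\Z_{(p)}I_\Z$, $a\in\Z$.

For $\ell\neq p$, let $R$ be the localization of $\Z[\zeta_p]$ at a prime above $\ell$, where $\zeta_p$ is a primitive $p$-th root of unity. Then we may take $\pi=\ell$. As $R$ is faithfully flat over $\Z_{(\ell)}$, extension of scalars is injective on the $\Z_{(\ell)}G$-lattices in $\Q\otimes I_\Z$. The element $\Theta_J=\sum_{J(\la)=J}\theta_\la$ is Galois invariant, so it lies in $\Z[1/p]U$. Hence $X(t)$ is the extension of
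$$
\sum_J\ell^{t(J)}\,\Z_{(\ell)}G\,\Theta_JI_\Z .
$$
By Theorem \ref{general}, the local lattices at $\ell$ therefore correspond to the admissible functions $t_\ell$. By (\ref{adm1}), $t_\ell(J)$ does not depend on the order of the parts of $J$.

Each isomorphism class has exactly one member that agrees with $I_\Z$ at $p$ and has $t_\ell(\emptyset)=0$ for all $\ell\neq p$. This normalization forces $t_\ell=0$ when $\ell\nmid[G:B]$. Set $\phi=\prod_{\ell\neq p}\ell^{t_\ell}$. The conditions (\ref{adm1}) for all $\ell\neq p$ amount to the stated divisibilities, and any $\phi$ as in the theorem has values prime to $p$.
\end{proof}

For instance, when $n=3$ the classes correspond to the pairs formed by a positive divisor of $q+1$ and a positive divisor of $q^2+q+1$.

Mautner \cite{Ma} relates the Gram matrix of $f$ to a form of Brylawski and Varchenko whose determinant is known. We can give all of its elementary divisors.

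\begin{thm}\label{smith}
The matrix $(f(u\ep,u'\ep))_{u,u'\in U}$ is equivalent over $\Z$ to the diagonal matrix in which each $J\subseteq\{1,\dots,n-1\}$ contributes $\prod_{j\in J}(q^j-1)$ entries equal to $[G:P_J]$.
\end{thm}

\begin{proof}
Both matrices have size $\prod_{j<n}q^j=|U|$. We compare their elementary divisors one prime at a time.

For $\ell\neq p$ take $R$ as in the last proof, and choose bases $(x_i)$ and $(y_i)$ of $I$ with $f(x_i,y_j)=\ell^{a_i}\delta_{ij}$. The images of the $x_i$ with $a_i\geq k$ form a basis of $\overline{I(k)}$. So the number of $i$ with $a_i=k$ is $\dim M(k)$. By (\ref{dimD}) and (\ref{layer}), this is the sum of $\prod_{j\in J}(q^j-1)$ over all $J$ with $\nu_\ell([G:P_J])=k$, as required.

Lemma \ref{form}(c) for the trivial character gives $f(\sum_{u\in U}u\ep,\ep)=[G:B]$. Thus $f$ is non-zero, and hence non-degenerate, on the irreducible module $I_\Z/pI_\Z$. Both matrices are therefore invertible modulo $p$.
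\end{proof}

\section{Other groups of Lie type}\label{other}

Let $G$ again be as in section \ref{roots}. We say that $Y\subseteq\Pi$ has {\em type $A_{n-1}(q)$} if the adjoint quotient of the corresponding algebraic Levi subgroup is a product of copies of ${\rm PGL}_n$, permuted cyclically by $F$, whose group of fixed points is the untwisted group ${\rm PGL}_n(q)$. Then $W_Y\cong S_n$, and the subsets $A$ of $Y$ correspond to the compositions of $n$, with the same indices $[P_A:B]$ as in $\GL_n(q)$.

\begin{thm}\label{linear}
Suppose that $Y$ has type $A_{n-1}(q)$ and $\ell\nmid[G:P_Y]$. Then (W) holds. Moreover, $J\mapsto c(J)$ extends from the subsets of $Y$ to those of $\Pi$ in such a way that Theorem \ref{main}, Corollary \ref{semisimple} and Theorems \ref{rigid} and \ref{compare} are valid for $G$.
\end{thm}

\begin{proof}
The element $\sum_{gP_Y\in G/P_Y}g\eta_Yg^{-1}$ is central in $RG$. Taking traces, we see that it acts on $I$ as the scalar $[G:P_Y]/|V_Y|$, which is a unit. Hence $\eta_YD\neq0$ for every composition factor $D$ of $\bI$.

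By Lemma \ref{form}(a), $\eta_YD$ is a section of the reduction of the Steinberg lattice of $L_Y$. Levi subgroups inherit a connected centre \cite[\S 8.1]{Ca}, so $L_Y$ maps onto ${\rm PGL}_n(q)$. The kernel is central and contained in $H$, so it acts trivially on that lattice. Thus $\eta_YD$ is a non-zero $K\GL_n(q)$-module. Theorem \ref{dim} gives a Whittaker character $\la$ of $U$, trivial on $V_Y$, with $\theta_\la D\neq0$. This proves (W).

Two subsets of $Y$ that are conjugate under $W$ have isomorphic Coxeter diagrams. Their compositions are then rearrangements of each other, so they are conjugate under $W_Y$. If $J_1,J_2\subseteq Y$, the set $A$ in (\ref{defm}) may be taken inside $Y$. It follows that $m(J_1,J_2)$ has the same value as for $\GL_n(q)$.

Now let $J\subseteq\Pi$ be arbitrary. Since $h(Y)=h(\Pi)$, we have $m(Y,\Pi)=0$. Therefore $I_Y\supseteq I_\Pi\supseteq I_J$ and $m(Y,J)=0$. This means that there is $A\subseteq Y$ with $A\preceq J$ and $h(A)=h(J)$. Fix such an $A$, taking $A=J$ when $J\subseteq Y$, and put $c(J)=c(A)$. Then $m(A,J)=m(J,A)=0$. So $I_J=I_A$, and every type takes the same value at $J$ as at $A$. Since $m(J,\cdot)$ is the type of $I_J$, we may replace $J$ by $A$ in either argument of $m$.

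Thus (\ref{mgl}) and Lemma \ref{comb}(a) hold for all subsets of $\Pi$, and $c$ is onto $\C$. Together with (W), these are the only properties of $\GL_n(q)$ used in the proofs of the listed results.
\end{proof}

\begin{note}
Take for $P_Y$ the stabilizer of a maximal totally singular subspace. The theorem applies to ${\rm SO}_{2n+1}(q)$ and to the conformal symplectic group ${\rm CSp}_{2n}(q)$ whenever $\ell\nmid\prod_{i=1}^n(q^i+1)$. It applies to ${\rm GU}_r(q_0)$, with $n=\lfloor r/2\rfloor$ and $q=q_0^2$, whenever $\ell\nmid q_0^i+1$ for all odd $i\leq r$. These conditions hold at all linear primes.

Some hypothesis on $\ell$ is necessary. For ${\rm GU}_3(q_0)$ and odd $\ell$ dividing $q_0+1$, the module $\bI$ has a repeated composition factor (see \cite[Example 3.5]{Geck}). Then (W) fails, and by Theorem \ref{general} there are distinct lattices of the same type.
\end{note}

\section{Proofs of the two lemmas}\label{proofs}

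We begin by finding the coefficients of $E_\la$ in $R[G/B]$. Let $J=J(\la)$. For $w\in W$ put $U^w=U\cap\dot wU\dot w^{-1}$, which is the stabilizer of $\dot wB$ in $U$. By the Bruhat decomposition, the coefficient of $\dot wB$ in $E_\la$ is $\sgn(w)\sum_{u\in U^w}\la(u)$.

If $w^{-1}(J)\subseteq\Phi^-$, then $U^w\subseteq V_J$ and $\la$ is trivial on $U^w$. Otherwise $U^w$ contains $U_O$ for some orbit $O\subseteq J$, and $\la$ is non-trivial on $U^w$. Therefore, for $u\in U$,
\begin{equation}\label{coef}
f(E_\la,u\dot wB)=
\begin{cases}
\sgn(w)\,|U^w|\,\la(u)&\text{if }w^{-1}(J)\subseteq\Phi^-,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case the coefficient is a unit of $R$.

\begin{proof}[Proof of Lemma \ref{form}]
(a) Let $\tau:R[G/B]\to R[P_J/B]$ delete the cosets outside $P_J$. This map commutes with $P_J$. The group $V_J$ acts trivially on $P_J/B$, which we identify with $L_J/(B\cap L_J)$, and $\tau(\ep)$ is Steinberg's element for $L_J$. The basis $\{\eta_Ju\ep\,|\,u\in U_J\}$ of $\eta_JI$ is sent to the basis $\{u\tau(\ep)\,|\,u\in U_J\}$ of the Steinberg lattice of $L_J$.

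(b) By (a) and absolute irreducibility, the $L_J$-invariant bilinear forms on $\eta_JI$ are proportional. So there is $\gamma$ in the field of fractions of $R$ such that
$$
f(x,y)=\gamma f(\tau x,\tau y),\qquad x,y\in\eta_JI .
$$
To find $\gamma$ we use the vector $E_1$ of the trivial character. The Bruhat cell of $w$ consists of $|U|/|U^w|$ cosets, and that of $ww_\Pi$ consists of $|U^w|$ cosets. Hence (\ref{coef}) gives
$$
f(E_1,E_1)=|U|\sum_{w\in W}|U^w|=|U|\,[G:B].
$$
Now $\tau E_1$ is $|V_J|$ times the corresponding vector for $L_J$. The same calculation in $L_J$ yields $f(\tau E_1,\tau E_1)=|V_J|^2|U_J|\,[P_J:B]$. Therefore
$$
\gamma=[G:P_J]/|V_J| .
$$
For $x\in\eta_JI$ and $y\in I$ we conclude that $f(x,y)=f(x,\eta_Jy)\in\gamma R=[G:P_J]R$.

(c) The only $w\in W_J$ with $w^{-1}(J)\subseteq\Phi^-$ is $w_J$, and $U^{w_J}=V_J$. By (\ref{coef}),
$$
\tau E_\la=\sgn(w_J)\,|V_J|\sum_{u\in U_J}\la(u)\,u\dot w_JB .
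$$
Both $E_\la$ and $E_{\la^{-1}}$ lie in $\eta_JI$, so $f(E_\la,E_{\la^{-1}})=\gamma|V_J|^2|U_J|=|U|\,[G:P_J]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{down}]
We first show that $I_A\subseteq I_J$ whenever some $w\in W$ satisfies
\begin{equation}\label{cond}
w^{-1}(A)\subseteq J\qquad\text{and}\qquad w_Aw(J)\subseteq\Phi^- .
\end{equation}
Choose $\la$ with $J(\la)=J$. Let $\mu$ be the character of $U=V_A\rtimes U_A$ that is trivial on $V_A$ and is given on $U_A$ by $\mu(u)=\la(\dot w^{-1}u\dot w)$. The element $w^{-1}$ carries $A$ into $J$, and it carries the other positive roots spanned by $A$ into $\Phi^+\setminus\Pi$. Thus $\mu$ is a Whittaker character with $J(\mu)=A$.

The group $U_A$ acts on $x=\dot wE_\la\in I_J$ by $\mu^{-1}$. Hence
$$
\eta_Ax=\theta_\mu x=aE_\mu\qquad\text{for some }a\in R.
$$
Since $V_A$ fixes the coset $\dot w_AB$, we obtain
$$
a\,f(E_\mu,\dot w_AB)=f(x,\dot w_AB)=f(E_\la,\dot w^{-1}\dot w_AB).
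$$
The right side is a unit, by (\ref{coef}) and the second condition in (\ref{cond}). So $a$ is a unit and $E_\mu\in I_J$, as claimed.

If $A\subseteq J$, then (\ref{cond}) holds for $w=w_Aw_J$, because $w^{-1}(A)=-w_J(A)\subseteq J$ and $w_Aw(J)=-J$. If $A=w(J)$, then (\ref{cond}) holds for this $w$, because $w_Aw(J)=-A$. In general $A\preceq J$ means that $A$ is conjugate to a subset $A'$ of $J$, and these two cases give $I_A\subseteq I_{A'}\subseteq I_J$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Ack} B. Ackermann, \emph{The Loewy series of the Steinberg-PIM of finite general linear groups}, Proc. London Math. Soc. (3) {\bf 92} (2006), 62--98.

\bibitem{BDK} J. Brundan, R. Dipper and A. Kleshchev, \emph{Quantum linear groups and representations of $GL_n(F_q)$}, Mem. Amer. Math. Soc. {\bf 149} (2001), no. 706.

\bibitem{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

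\bibitem{Doty} S. R. Doty, \emph{The submodule structure of certain Weyl modules for groups of type $A_n$}, J. Algebra {\bf 95} (1985), 373--383.

\bibitem{Geck} M. Geck, \emph{On the $\ell$-modular composition factors of the Steinberg representation}, J. Algebra {\bf 475} (2017), 370--391; arXiv:1504.04157.

\bibitem{Gow} R. Gow, \emph{The Steinberg lattice of a finite Chevalley group and its modular reduction}, J. London Math. Soc. (2) {\bf 67} (2003), 593--608.

\bibitem{Ma} C. Mautner, \emph{Flag space, matroidal Schur algebras and the Steinberg representation}, arXiv:2607.20779.

\bibitem{Pl} W. Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math. {\bf 1026}, Springer, 1983.

\bibitem{St} R. Steinberg, \emph{Prime power representations of finite linear groups II}, Canad. J. Math. {\bf 9} (1957), 347--351.

\bibitem{Sz1} F. Szechtman, \emph{Modular reduction of the Steinberg lattice of the general linear group}, arXiv:1308.4628.

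\bibitem{Sz2} F. Szechtman, \emph{Steinberg lattice of the general linear group and its modular reduction}, J. Group Theory {\bf 14} (2011), 603--635. Our references are to the version arXiv:0812.2232.

\bibitem{Th} L. Thams, \emph{The subcomodule structure of the quantum symmetric powers}, Bull. Austral. Math. Soc. {\bf 50} (1994), 29--39.

\end{thebibliography}
}

\end{document}
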